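\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\jx}{\langle x\rangle}

\title{A short proof of the asymptotic stability of bound states\\ in the 2D cubic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kirr and Zarnescu proved that small localized solutions of the planar cubic Schr\"odinger equation with an attractive potential approach the manifold of nonlinear bound states at explicit rates. We give a short proof of their theorem. The radiation is regarded as a solution of the free Schr\"odinger equation with a source, and one norm of that source is bounded by a continuity argument. No propagator for the linearized dynamics is constructed, and the only dispersive estimate used for the operator with potential is the known weighted $L^2$ decay. The proof also removes the logarithm from the $L^p$ estimates and covers small data in $L^1\cap H^1$.
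\end{abstract}

\section{Introduction}

This note concerns small solutions of the nonlinear Schr\"odinger equation
\begin{align}
i\partial_t u&=(-\Delta+V(x))u+\gamma|u|^2u,\qquad t\in\R,\ x\in\R^2,\label{eq:nls}\\
u(0,x)&=u_0(x),\label{eq:ic}
\end{align}
where $V$ is real valued and $\gamma\in\R\setminus\{0\}$. If $H=-\Delta+V$ has a single negative eigenvalue, a family of small nonlinear bound states bifurcates from it \cite{RW,PW}. This family is called the center manifold. Kirr and Zarnescu \cite[Theorem 3.1]{KZ1} showed that it attracts every small localized solution, and they estimated the deviation $r(t)$ from it in $L^p$ and in weighted $L^2$ norms. Our purpose is to prove their theorem by a much shorter argument.

Results of this type go back to Soffer and Weinstein \cite{SW}, and the decomposition we use is that of Pillet and Wayne \cite{PW}. The equation for $r$ contains the cubic term $|r|^2r$, which is not localized in space, and localized terms that are linear in $r$. In the plane these are hard to treat together, because the dispersive rate $t^{-1}$ is not integrable. The solution in \cite{KZ1} is to put the linear terms into a time dependent propagator, to prove six dispersive estimates for it, and then to run a contraction argument for each $p$. The sequel \cite{KZ2} refines this method to cover more general nonlinearities and to obtain convergence to a single bound state. It too rests on estimates for a time dependent propagator, and its $L^p$ bounds retain a power of the logarithm. Mizumachi \cite{Mi} treats small $H^1$ data and $C^1$ potentials by local smoothing, without rates of decay.

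We move all the terms, including $Vr$, to the right hand side of the \emph{free} equation. The proof then consists of three observations.
\begin{enumerate}
\item If the source is $O(t^{-1})$ in $L^1\cap L^2$, the solution decays at the free rate in every $L^p$, $2\le p<\infty$.
\item The cube of such a solution, used as a source, generates a free wave of local size $O(t^{-1})$.
\item After this wave is subtracted from $r$, the remainder solves the equation for $H$ with a localized source, so weighted $L^2$ decay applies to it.
\end{enumerate}
The first two involve neither the potential nor the bound states.

Each step has an antecedent. Combining weighted decay for $H$ with the free flow through Duhamel's formula is an argument of Ginibre for the linear equation in dimension three and higher, see \cite[Section 2]{S2}. In the first step we interpolate between an $L^2$ bound of Strichartz type and a dispersive bound, as is done in other forms in \cite[Section 4]{KZ1} and \cite[Section 2]{FKVZ}. The second step uses the fact that a product of three Schr\"odinger kernels is explicit. This is the mechanism of Zhou's trilinear $L^1$ estimate \cite[Lemma 2.1]{Z}, and we apply it to kernels issuing from different times.

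Section \ref{se:prelim} recalls the center manifold. Section \ref{se:result} states the theorem and derives it from the estimates of Section \ref{se:linear}, which can be read independently. Section \ref{se:conclusions} contains some final comments.

\bigskip

\noindent{\bf Notations:} $H=-\Delta+V$ and $S(t)=e^{it\Delta}$;

$\|\cdot\|_p$ is the norm of $L^p(\R^2)$, and an intersection of spaces carries the sum of the norms;

$\jx=(1+|x|^2)^{1/2}$ and $\|g\|_{L^2_\sigma}=\|\jx^\sigma g\|_2$. For $\sigma>1$ we have the continuous embeddings $L^2_\sigma\subset L^1\cap L^2$ and $L^2,L^\infty\subset L^2_{-\sigma}$;

$\langle f,g\rangle=\int\bar fg\,dx$, and $P_c$ is the projection on the continuous spectrum of $H$;

$A\lesssim B$ means $A\le CB$, where $C$ may depend on $V,\gamma,\sigma$ and on the exponents in the formula, but not on time or on the solution.

\section{Preliminaries. The center manifold.}\label{se:prelim}

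The hypotheses on the potential are those of \cite{KZ1}.

\medskip\noindent{\bf (H1)}
\begin{itemize}
\item[(i)] $|V(x)|\le C\jx^{-\rho}$ for some $\rho>3$.
\item[(ii)] Zero is a regular point\footnote{As in \cite{S1,EG}, this means that $Q(U+|V|^{1/2}G_0|V|^{1/2})Q$ is invertible on $QL^2$. Here $U=1$ where $V\ge0$ and $U=-1$ elsewhere, $G_0$ has the kernel $-\frac1{2\pi}\log|x-y|$, and $Q$ projects on the orthogonal complement of $|V|^{1/2}$.} of the spectrum of $H$.
\item[(iii)] $H$ has exactly one negative eigenvalue $E_0$.
\end{itemize}
The eigenvalue $E_0$ is simple, and its normalized eigenfunction $\psi_0$ can be taken real and decays exponentially. The rest of the spectrum is absolutely continuous, so $P_cg=g-\langle\psi_0,g\rangle\psi_0$.

Fix $\sigma>1$ and let $X$ be the space with norm $\|g\|_X=\|\jx^\sigma g\|_{H^2}$. It is an algebra, it contains $\psi_0$, and $|g(x)|\lesssim\jx^{-\sigma}\|g\|_X$. The next result is standard \cite{RW,PW}. We include the proof for completeness.

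\begin{proposition}\label{pr:cm}
There are $\delta>0$ and smooth maps $a\mapsto E(a)\in\R$, $a\mapsto h(a)\in X$ on the disc $\{a\in\mathbb{C}:|a|<\delta\}$ such that $\langle\psi_0,h(a)\rangle=0$ and $\psi(a)=a\psi_0+h(a)$ solves
\begin{equation}\label{eq:ev}
H\psi+\gamma|\psi|^2\psi=E\psi .
\end{equation}
Moreover $\psi(\bar a)=\overline{\psi(a)}$, and, with $D\psi$ the real linear differential,
\begin{equation}\label{eq:psi}
\|\psi(a)\|_X\lesssim|a|,\qquad \|D\psi(a)\|_{\mathbb{C}\to X}\lesssim1,\qquad D\psi(a)[ia]=i\psi(a).
\end{equation}
\end{proposition}

\noindent{\bf Proof.} We look for $\psi=a(\psi_0+\varphi)$ with $\varphi\in X$ real and orthogonal to $\psi_0$. With $\mu=|a|^2$, it suffices to solve
$$(H-E)(\psi_0+\varphi)+\gamma\mu(\psi_0+\varphi)^3=0 .$$
The left side is a smooth map into $L^2_\sigma$ which vanishes at $(E,\varphi,\mu)=(E_0,0,0)$. Its differential in $(E,\varphi)$ at that point is $(e,\varphi)\mapsto(H-E_0)\varphi-e\psi_0$. The operator $H-E_0:X\to L^2_\sigma$ is a compact perturbation of the isomorphism $-\Delta-E_0$, so it has index zero. Its kernel is spanned by $\psi_0$, hence its range consists of all functions orthogonal to $\psi_0$. The differential is therefore invertible, and the implicit function theorem gives smooth $E$ and $\varphi$ as functions of small $\mu$. Put $h(a)=a\varphi(|a|^2)$. The last identity in \eqref{eq:psi} follows by differentiating $\psi(e^{i\theta}a)=e^{i\theta}\psi(a)$ at $\theta=0$, and the other assertions are clear. $\Box$

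\medskip
By local uniqueness of the bifurcating branch, $h$ does not depend on $\sigma$ near $a=0$ and is the function used in \cite{KZ1}.

\section{Main Result. Decay towards the center manifold.}\label{se:result}

\begin{theorem}\label{th:main}
Assume (H1) and fix $\sigma>1$. There is $\varepsilon_0>0$ such that, whenever
$$\varepsilon:=\|u_0\|_{L^1\cap H^1}\le\varepsilon_0,$$
the problem \eqref{eq:nls}--\eqref{eq:ic} is globally well posed in $H^1$ and its solution has the form
\begin{equation}\label{eq:dec}
u(t)=a(t)\psi_0+h(a(t))+r(t),\qquad a(t)=\langle\psi_0,u(t)\rangle,
\end{equation}
where, for all $t\in\R$ and $2\le p<\infty$,
\begin{equation}\label{eq:main}
\|r(t)\|_{L^2_{-\sigma}}\le\frac{C_1\varepsilon}{1+|t|},\qquad
\|r(t)\|_p\le\frac{C_2\,\varepsilon}{(1+|t|)^{1-2/p}} .
\end{equation}
The constants $\varepsilon_0$ and $C_1$ depend only on $V,\gamma,\sigma$, while $C_2$ depends also on $p$.
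\end{theorem}

The theorem of \cite{KZ1} assumes that $u_0$ is small in $L^2_\sigma\cap H^1$ with $\sigma>2$. For finite $p>2$ it asserts the rate $(1+|t|)^{-(1-2/p)}$ in $L^2_{-\sigma}$, and the same rate multiplied by $\log(2+|t|)$ in $L^p$. Since $L^2_\sigma\subset L^1$, it follows from Theorem \ref{th:main}, with the smallness threshold and the weighted constant uniform in $p$.

\medskip\noindent{\bf Proof of Theorem \ref{th:main}.}
The norm of $L^2_{-\sigma}$ decreases as $\sigma$ grows, so we may assume
$$\sigma>1,\qquad\rho-\sigma>1 .$$
We take $0<\varepsilon\le\varepsilon_0<\min\{1,\delta\}$. Since $\overline{u(-t)}$ also solves \eqref{eq:nls}, it is enough to prove \eqref{eq:main} for $t\ge0$.

The problem is locally well posed in $H^1$ and conserves mass and energy \cite[Corollary 4.3.3]{C}. For small mass, the inequality $\|u\|_4^4\lesssim\|u\|_2^2\|\nabla u\|_2^2$ shows that these two quantities control the $H^1$ norm. Thus the problem is globally well posed, and $u\in C(\R,H^1)\cap C^1(\R,H^{-1})$.

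Conservation of mass gives $|a(t)|\le\varepsilon$, so \eqref{eq:dec} defines $r\in C(\R,H^1)$. Writing $\psi=\psi(a(t))$, we have
\begin{equation}\label{eq:basic}
P_cr=r,\qquad \|r(0)\|_{L^1\cap H^1}\lesssim\varepsilon,\qquad|\psi|\lesssim\varepsilon\jx^{-\sigma}.
\end{equation}

\smallskip\noindent{\it The equation for $r$.} Let $n=|u|^2u-|\psi|^2\psi$ and $N=|r|^2r$. By \eqref{eq:ev}, equation \eqref{eq:nls} reads $i\partial_tu=E\psi+Hr+\gamma n$. Its scalar product with $\psi_0$ is $i\dot a=Ea+\gamma\langle\psi_0,n\rangle$. The last identity in \eqref{eq:psi} then gives $i\partial_t\psi=E\psi-i\gamma D\psi(a)[i\langle\psi_0,n\rangle]$. Subtracting, we obtain
\begin{equation}\label{eq:r}
i\partial_tr=Hr+\gamma N+G,\qquad G=\gamma(n-N)+i\gamma D\psi(a)[i\langle\psi_0,n\rangle].
\end{equation}
We have $|n-N|\le3|\psi|^2|r|+3|\psi||r|^2$ and $|\langle\psi_0,n\rangle|\le\|n-N\|_2+\|r\|_6^3$. Hence, by \eqref{eq:psi} and \eqref{eq:basic},
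\begin{equation}\label{eq:G}
\|G\|_{L^2_\sigma}\lesssim\varepsilon^2\|r\|_{L^2_{-\sigma}}+\varepsilon\|r\|_4^2+\|r\|_6^3 .
\end{equation}
We now read \eqref{eq:r} as a free equation with a source:
\begin{equation}\label{eq:free}
i\partial_tr=-\Delta r+f,\qquad f=Vr+\gamma N+G .
\end{equation}
Multiplication by $V$ maps $L^2_{-\sigma}$ into $L^2_{\rho-\sigma}\subset L^1\cap L^2$, so
\begin{equation}\label{eq:f}
\|f\|_{L^1\cap L^2}\lesssim\|r\|_{L^2_{-\sigma}}+\|r\|_3^3+\|r\|_6^3+\|G\|_{L^2_\sigma}.
\end{equation}
For $T\ge0$ define
$$M(T)=\varepsilon+\sup_{0\le t\le T}(1+t)\|f(t)\|_{L^1\cap L^2},\qquad
m(T)=\sup_{0\le t\le T}(1+t)\|r(t)\|_{L^2_{-\sigma}} .$$
Since $r\in C(\R,H^1)$ and $\psi\in C(\R,X)$, both functions are finite and continuous. By \eqref{eq:basic}, \eqref{eq:G} and \eqref{eq:f}, $M(0)\lesssim\varepsilon$.

\begin{lemma}\label{le:boot}
If $\varepsilon_0$ is small enough, there is $C$, independent of $T$ and $u_0$, such that
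$$m(T)+M(T)\le C\left(\varepsilon+M(T)^3\right)\qquad\text{for all }T\ge0 .$$
\end{lemma}

The lemma implies the theorem. Enlarge $C$ so that $M(0)\le C\varepsilon$, and require $8C^3\varepsilon_0^2<1$. Then the lemma excludes the value $M(T)=2C\varepsilon$. By continuity $M(T)<2C\varepsilon$ for all $T$, and therefore $m(T)\le2C\varepsilon$. This is the first estimate in \eqref{eq:main}. The second follows, for every $p$, from Theorem \ref{th:lin}(i) applied to \eqref{eq:free}.

\medskip\noindent{\bf Proof of Lemma \ref{le:boot}.} Write $M=M(T)$, $m=m(T)$, and let $0\le t\le T$. Theorem \ref{th:lin} applies to \eqref{eq:free} with $B\lesssim M$. Its part (i) gives $\|r(t)\|_p\lesssim M(1+t)^{-(1-2/p)}$ for $p=3,4,6$. Since $\varepsilon\le M$,
$$\|r\|_3^3+\varepsilon\|r\|_4^2+\|r\|_6^3\lesssim\frac{M^3}{1+t}.$$
Inserting this in \eqref{eq:G} and \eqref{eq:f}, we get
\begin{equation}\label{eq:GM}
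\|G(t)\|_{L^2_\sigma}\lesssim\frac{\varepsilon^2m+M^3}{1+t},\qquad M\lesssim\varepsilon+m+M^3 .
\end{equation}

It remains to bound $m$. Let $z$ be the free wave generated by the data and the cubic term:
$$z(t)=S(t)r(0)-i\gamma\int_0^tS(t-s)N(s)\,ds .$$
We estimate $S(t)r(0)$ in $L^2$ for $t\le1$ and in $L^\infty$ for $t\ge1$, and the integral by Theorem \ref{th:lin}(ii). This gives $\|z(t)\|_{L^2_{-\kappa}}\lesssim(\varepsilon+M^3)/(1+t)$ for each $\kappa>1$. The choices $\kappa=\sigma$ and $\kappa=\rho-\sigma$ yield
\begin{equation}\label{eq:z}
\|z(t)\|_{L^2_{-\sigma}}+\|Vz(t)\|_{L^2_\sigma}\lesssim\frac{\varepsilon+M^3}{1+t}.
\end{equation}
The difference $y=r-z$ vanishes at $t=0$ and solves $i\partial_ty=Hy+Vz+G$, whose source is localized. Since $r=P_cr=P_cz+P_cy$, Duhamel's formula gives
$$r(t)=P_cz(t)-i\int_0^te^{-iH(t-s)}P_c\,(Vz+G)(s)\,ds .$$
The operator $P_c$ is bounded on $L^2_{-\sigma}$ because $\psi_0\in L^2_\sigma$. The weighted estimate \eqref{eq:murata}, together with \eqref{eq:GM} and \eqref{eq:z}, now shows that
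$$\|r(t)\|_{L^2_{-\sigma}}\lesssim\left(\varepsilon+M^3+\varepsilon^2m\right)\left(\frac1{1+t}+\int_0^t\frac{k(t-s)}{1+s}\,ds\right),$$
where $k(t)=(1+|t|)^{-1}\log^{-2}(2+|t|)$. The integral is $\lesssim(1+t)^{-1}$. Indeed, the part over $[0,t/2]$ is at most $k(t/2)\log(1+t/2)$, and on $[t/2,t]$ we use that $k$ is integrable.

Thus $m\lesssim\varepsilon+M^3+\varepsilon^2m$. For small $\varepsilon_0$ the last term can be absorbed, so $m\lesssim\varepsilon+M^3$. With \eqref{eq:GM} this proves the lemma, and with it Theorem \ref{th:main}. $\Box$

\section{Linear Estimates}\label{se:linear}

We quote one result on the group $e^{-iHt}$. Under (H1)(i)--(ii), for each $\sigma>1$,
\begin{equation}\label{eq:murata}
\|e^{-iHt}P_cg\|_{L^2_{-\sigma}}\lesssim\frac{\|g\|_{L^2_\sigma}}{(1+|t|)\log^2(2+|t|)},\qquad t\in\R .
\end{equation}
This is Murata's estimate \cite[Theorem 7.6]{Mu}, which is also a starting point of \cite{KZ1}. For the precise range $\rho>3$, $\sigma>1$ we refer to Erdo\u{g}an and Green \cite[Theorem 1.1]{EG}. They prove, with $\ell(x)=\log^2(2+|x|)$, that
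$$\|\ell^{-1}e^{-iHt}P_cg\|_\infty\lesssim\frac{\|\ell g\|_1}{|t|\log^2|t|},\qquad|t|>2 .$$
This gives \eqref{eq:murata} for $|t|>2$ because $\ell\jx^{-\sigma}\in L^2$. For $|t|\le2$ unitarity suffices.

The rest of the section concerns the free group. It acts by convolution with
$$K_t(x)=\frac1{4\pi it}\,e^{i|x|^2/4t},$$
and consequently
\begin{equation}\label{eq:disp}
\|S(t)g\|_q\lesssim|t|^{-(1-2/q)}\|g\|_{q'},\qquad2\le q\le\infty,\quad\frac1q+\frac1{q'}=1 .
\end{equation}

\begin{theorem}\label{th:lin}
Let $w_0\in L^1\cap H^1$ and a measurable $f:[0,T]\to L^1\cap L^2$ satisfy
$$\|w_0\|_{L^1\cap H^1}\le B,\qquad\|f(t)\|_{L^1\cap L^2}\le\frac B{1+t},$$
and let $w(t)=S(t)w_0-i\int_0^tS(t-s)f(s)\,ds$. Then for $0\le t\le T$, with constants independent of $T$,
\begin{align*}
&\textrm{(i)}\quad\|w(t)\|_p\le\frac{C_p\,B}{(1+t)^{1-2/p}}&&\text{for }2\le p<\infty,\\
&\textrm{(ii)}\quad\Big\|\int_0^tS(t-s)(|w|^2w)(s)\,ds\Big\|_{L^2_{-\kappa}}\le\frac{C_\kappa\,B^3}{1+t}&&\text{for }\kappa>1 .
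\end{align*}
\end{theorem}

Estimating the integrals by \eqref{eq:disp} alone would lose a logarithm in each part. In (i) we avoid the loss because the waves emitted at late times are small in $L^2$. In (ii) we use in addition that the waves emitted at early times have nearly the same quadratic phase.

\medskip\noindent{\bf Proof of Theorem \ref{th:lin}.} By homogeneity we may take $B=1$.

\smallskip{\it (i)} The term $S(t)w_0$ obeys the bound, by the Sobolev embedding for $t\le1$ and by \eqref{eq:disp} for $t\ge1$. Let $I\subset[0,t]$ be an interval on which $\lambda\le1+s\le3\lambda$, so that $|I|\le2\lambda$, and put
$$w_I=\int_IS(t-s)f(s)\,ds .$$
By \eqref{eq:disp} with $q=4$,
\begin{equation}\label{eq:L2}
\|w_I\|_2^2=\int_I\!\int_I\langle f(s),S(s-s')f(s')\rangle\,ds\,ds'
\lesssim\lambda^{-2}\int_I\!\int_I\frac{ds\,ds'}{|s-s'|^{1/2}}\lesssim\lambda^{-1/2}.
\end{equation}
By \eqref{eq:disp} with $q=2p$,
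\begin{equation}\label{eq:Lq}
\|w_I\|_{2p}\lesssim\frac1\lambda\int_I\frac{ds}{(t-s)^{1-1/p}}\lesssim\frac1{(1+t)^{1-1/p}} .
\end{equation}
To check the last inequality, note that if $1+t\ge6\lambda$, then $t-s\ge(1+t)/2$ on $I$. Otherwise $\lambda^{-1}\le6/(1+t)$ and the integral is at most $p\,t^{1/p}$.

Apply H\"older's inequality $\|w_I\|_p\le\|w_I\|_2^{1-\theta}\|w_I\|_{2p}^\theta$ with $\theta=(p-2)/(p-1)$. By \eqref{eq:L2} and \eqref{eq:Lq},
$$\|w_I\|_p\lesssim\lambda^{-\frac1{4(p-1)}}\,(1+t)^{-(1-2/p)} .$$
Summing over the intervals $\{s\in[0,t]:3^j\le1+s<3^{j+1}\}$, $j\ge0$, with $\lambda=3^j$, we obtain (i).

\smallskip{\it (ii)} Write $N=|w|^2w$. It suffices to prove
\begin{equation}\label{eq:key}
\|S(t-s)N(s)\|_\infty\lesssim\frac1{(t-s)(1+s)^{5/4}},\qquad0\le s<t\le T .
\end{equation}
Indeed, (i) gives $\|S(t-s)N(s)\|_2=\|w(s)\|_6^3\lesssim(1+s)^{-2}$. Using this for $t-s\le1$ and \eqref{eq:key} for $t-s>1$, we bound the left side of (ii) by a multiple of
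$$\int_0^t\frac{ds}{(1+t-s)(1+s)^{5/4}}\lesssim\frac1{1+t}+\frac{\log(2+t)}{(1+t)^{5/4}}\lesssim\frac1{1+t}.$$

For $s\le1$, \eqref{eq:key} follows from \eqref{eq:disp} and $\|N(s)\|_1=\|w(s)\|_3^3\lesssim1$. Fix $s>1$, and let $v$ be the part of $w(s)$ emitted before time $s/3$:
$$v=S(s)w_0-i\int_0^{s/3}S(s-\tau)f(\tau)\,d\tau .$$
Estimate \eqref{eq:L2}, with $I=[s/3,s]$ and $\lambda=1+s/3$, gives $\|w(s)-v\|_2\lesssim s^{-1/4}$. Part (i), applied to $f$ and to $f\,{\bf 1}_{[0,s/3]}$, gives $\|w(s)\|_4+\|v\|_4\lesssim s^{-1/2}$. Hence
$$\big\|N(s)-|v|^2v\big\|_1\lesssim\|w(s)-v\|_2\left(\|w(s)\|_4^2+\|v\|_4^2\right)\lesssim s^{-5/4}.$$
By \eqref{eq:disp}, it only remains to prove \eqref{eq:key} with $|v|^2v$ in place of $N(s)$.

For $b>0$ and $\xi\in\R^2$ let $e_{b,\xi}(x)=\exp\big(i(b|x|^2/4+\xi\cdot x)\big)$. Up to a constant factor of modulus $4\pi/b$, this function is a translate of $K_{1/b}$. Since $S(\tau)K_{1/b}=K_{\tau+1/b}$ as tempered distributions,
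\begin{equation}\label{eq:chirp}
|S(\tau)e_{b,\xi}|\equiv\frac1{1+b\tau},\qquad\tau\ge0 .
\end{equation}
The kernels occurring in $v$ are
$$K_{s-\tau}(x-y)=\frac b{4\pi i}\,e^{ib|y|^2/4}\,e_{b,-by/2}(x),\qquad b=\frac1{s-\tau}\in\Big[\frac1s,\frac3{2s}\Big].$$
Therefore $v=\int e_{b,\xi}\,d\nu(b,\xi)$ for a complex measure $\nu$ on $[\frac1s,\frac3{2s}]\times\R^2$ with total variation
$$\|\nu\|\lesssim\frac1s\Big(\|w_0\|_1+\int_0^{s/3}\|f(\tau)\|_1\,d\tau\Big)\lesssim\frac{\log(2+s)}s\lesssim s^{-3/4}.$$
Multiplying out,
$$|v|^2v=\iiint e_{b_1-b_2+b_3,\;\xi_1-\xi_2+\xi_3}\;d\nu(b_1,\xi_1)\,d\bar\nu(b_2,\xi_2)\,d\nu(b_3,\xi_3),$$
and on the domain of integration
$$b_1-b_2+b_3\ge\frac2s-\frac3{2s}=\frac1{2s}.$$
We apply $S(t-s)$ under the integral sign, which is justified by pairing with a Schwartz function and using Fubini's theorem. By \eqref{eq:chirp},
$$\big\|S(t-s)(|v|^2v)\big\|_\infty\le\frac{\|\nu\|^3}{1+\frac{t-s}{2s}}\le\frac{2s}t\,\|\nu\|^3\lesssim\frac1{t\,s^{5/4}} .$$
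This proves \eqref{eq:key} and the theorem. $\Box$

\section{Conclusions.}\label{se:conclusions}

The proof bounds one quantity, the supremum of $(1+t)\|f(t)\|_{L^1\cap L^2}$ for the source in \eqref{eq:free}, and it uses the spectral condition (H1)(ii) only through \eqref{eq:murata}. The exponents $p=3,4,6$ are enough to close the argument, which is why $\varepsilon_0$ does not depend on $p$. The value $p=\infty$ cannot be added to \eqref{eq:main}, since the initial data need not be bounded.

The same estimates describe the radiation at infinity. Summing \eqref{eq:L2} over consecutive intervals shows that $S(-t)r(t)$ has limits $r_\pm$ in $L^2$ as $t\to\pm\infty$, and that
$$\|r(t)-S(t)r_\pm\|_2\lesssim\varepsilon(1+|t|)^{-1/4},\qquad\pm t\ge0 .$$

Theorem \ref{th:lin}(ii) relies on the algebraic form of $|w|^2w$. The argument therefore does not cover the general nonlinearities of \cite{KZ2}. Nor have we studied the motion of $a(t)$; for convergence to a single bound state see \cite{KZ2,Mi}.

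\begin{thebibliography}{99}

\bibitem{C} T. Cazenave, {\it Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, American Mathematical Society, 2003.

\bibitem{EG} M. B. Erdo\u{g}an and W. R. Green, A weighted dispersive estimate for Schr\"odinger operators in dimension two, {\it Comm. Math. Phys.} 319 (2013), 791--811; arXiv:1202.0050.

\bibitem{FKVZ} C. Fan, R. Killip, M. Visan and Z. Zhao, Dispersive decay for the mass-critical nonlinear Schr\"odinger equation, arXiv:2403.09989.

\bibitem{KZ1} E. Kirr and A. Zarnescu, On the asymptotic stability of bound states in 2D cubic Schr\"odinger equation, {\it Comm. Math. Phys.} 272 (2007), 443--468; arXiv:math/0603550.

\bibitem{KZ2} E. Kirr and A. Zarnescu, Asymptotic stability of ground states in 2D nonlinear Schr\"odinger equation including subcritical cases, {\it J. Differential Equations} 247 (2009), 710--735; arXiv:0805.3888.

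\bibitem{Mi} T. Mizumachi, Asymptotic stability of small solitons for 2D nonlinear Schr\"odinger equations with potential, {\it J. Math. Kyoto Univ.} 47 (2007), 599--620.

\bibitem{Mu} M. Murata, Asymptotic expansions in time for solutions of Schr\"odinger-type equations, {\it J. Funct. Anal.} 49 (1982), 10--56.

\bibitem{PW} C.-A. Pillet and C. E. Wayne, Invariant manifolds for a class of dispersive, Hamiltonian, partial differential equations, {\it J. Differential Equations} 141 (1997), 310--326.

\bibitem{RW} H. A. Rose and M. I. Weinstein, On the bound states of the nonlinear Schr\"odinger equation with a linear potential, {\it Phys. D} 30 (1988), 207--218.

\bibitem{S1} W. Schlag, Dispersive estimates for Schr\"odinger operators in dimension two, {\it Comm. Math. Phys.} 257 (2005), 87--117.

\bibitem{S2} W. Schlag, Dispersive estimates for Schr\"odinger operators: a survey, arXiv:math/0501037.

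\bibitem{SW} A. Soffer and M. I. Weinstein, Multichannel nonlinear scattering for nonintegrable equations, {\it Comm. Math. Phys.} 133 (1990), 119--146.

\bibitem{Z} Y. Zhou, Cauchy problem of nonlinear Schr\"odinger equation with initial data in Sobolev space $W^{s,p}$ for $p<2$, {\it Trans. Amer. Math. Soc.} 362 (2010), 4683--4694; arXiv:math/0701497.

\end{thebibliography}

\end{document}
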